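\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\is}{\coloneqq}
\newcommand{\opens}[1]{\mathcal{O}(#1)}
\newcommand{\Patch}{\mathsf{Patch}}
\newcommand{\Spec}{\mathbf{Spec}}
\newcommand{\Stone}{\mathbf{Stone}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title{Patch Locale of a Spectral Locale\\ via the Cut Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Every spectral locale has a Stone coreflection, whose opens are the Scott
  continuous nuclei. Tosun and Escard\'o, and later Arrieta, Escard\'o and
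  Tosun, established this in univalent type theory without resizing axioms. We
  give a simpler proof in the same setting. A Scott continuous nucleus amounts
  to a set of pairs of compact opens closed under identity, weakening and cut.
  In this form, the frame structure, the basis of clopens and the universal
  property reduce to a few calculations in a commutative idempotent monoid. The
  proof needs no Heyting implication, open nuclei, iterated composites of
  nuclei, or quotients.

  \medskip\noindent
  \emph{Keywords:} locale theory, patch locale, spectral locale, Stone locale,
  cut rule, univalent type theory
\end{abstract}

\section{Introduction}\label{sec:intro}

The inclusion of the category $\Stone$ of Stone locales into the category
$\Spec$ of spectral locales and spectral maps has a right adjoint.
Escard\'o~\cite{esc99,esc01} showed, in the logic of a topos, that its value at
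$A$ is given by the frame of Scott continuous nuclei on $A$. Tosun and
Escard\'o~\cite[Theorems 7.10 and 7.12]{te} carried this theorem over to
predicative univalent type theory. Arrieta, Escard\'o and Tosun~\cite{aet} then
gave a complete and simplified proof of the universal property, which also
appears in Tosun's thesis~\cite[Chapter~5]{thesis}. Theirs is the simplest
earlier proof of the predicative theorem that we know.

Our aim is to prove the same theorem with less machinery. We record a Scott
continuous nucleus $j$ by its \emph{theory}, the set of pairs $(a,b)$ of compact
opens with $a \le j(b)$. Pairs can be multiplied, and the theories generated by
two sets of pairs satisfy
\[
  \gen{R} \cap \gen{S} = \gen{RS},
\]
as radical ideals of a commutative ring do. The passage to theories takes one
elementary proposition, and it shortens each of the three stages of the earlier
proofs.
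\begin{enumerate}
  \item In \cite{te,aet}, joins are built from all finite composites of a family
    of nuclei. The nucleus laws and Scott continuity are verified for meets and
    again for joins, and distributivity requires a further analysis of
    composites. Here meets are intersections, joins are generated by unions, and
    distributivity is an instance of the identity above.
  \item The basis of clopens is obtained there through the Adjoint Functor
    Theorem, Heyting implication, open nuclei and their Scott continuity, and
    Johnstone's decomposition of a nucleus. All of these steps disappear. The
    basic opens are the theories generated by a single pair, and the two laws of
    complementation are the identity axiom and the cut rule.
  \item For the universal property we keep the strategy of \cite{aet}, which is
    to write down the required map together with its right adjoint. That adjoint
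    no longer has to be assembled as a Scott continuous nucleus. It is an
    inverse image, and it takes one line to check that this is a theory.
\end{enumerate}

The ingredients have a history. The closest construction is that of
Ball~\cite{ball}, who obtains the frame of \emph{all} nuclei from a coverage on
a meet-semilattice of differences. Related descriptions of that frame are due to
Klinke~\cite{klinke} and, in terms of weakening relations, to Moshier and Mozo
Carollo. Sequents with cut were used by Cederquist and Coquand~\cite{cc} to
present distributive lattices and Boolean algebras, and by Coquand and
Zhang~\cite{cz} to treat the patch in formal topology. Our
Proposition~\ref{prop:dictionary} is a form of the familiar correspondence
between Scott continuous nuclei and lattice congruences, expressed through
Scott's approximable relations~\cite{scott}. Section~\ref{sec:joins} specialises
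the standard argument for coverages \cite[II.2.11]{johnstone}, \cite{cssv}. Our
contribution is to combine these ideas on pairs of \emph{compact} opens, where
the coverage is finitary and small, into a short predicative proof of the whole
theorem. No result of these works is assumed.

Sections~\ref{sec:foundations} and~\ref{sec:spec} fix the setting and the
definitions, which are those of~\cite{te}. Section~\ref{sec:theories} identifies
Scott continuous nuclei with theories, and Section~\ref{sec:joins} shows that
they form a frame. Section~\ref{sec:coreflection} proves that the resulting
locale is Stone and has the universal property.

\section{Foundations}\label{sec:foundations}

The ambient theory is Martin-L\"of type theory with universes, natural numbers,
lists and propositional truncation, together with function and propositional
extensionality. The phrases ``there is'', ``for some'' and ``or'' are always
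truncated. We fix a universe $\UU$ and call its types \emph{small}. A family is
small if its index type is. A \emph{subset} of a type $M$ is a map from $M$ to
the type $\Omega_\UU$ of small propositions. By extensionality, subsets with the
same members are equal.

\begin{defn}[Directed family]
  A family in a poset is \emph{directed} if its index type is inhabited and any
  two members lie below some member. A monotone map is \emph{Scott continuous}
  if it preserves joins of small directed families.
\end{defn}

\begin{defn}[Frame and locale]
  A \emph{frame} is a poset with carrier in $\UU^+$ and order valued in
  $\Omega_\UU$, which has finite meets and small joins, and in which binary
  meets distribute over small joins. A \emph{locale} $X$ is given by a frame
  $\opens{X}$ of \emph{opens}. A \emph{continuous map} $f : X \to Y$ is given by
  a \emph{frame homomorphism} $f^* : \opens{Y} \to \opens{X}$, that is, a map
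  preserving finite meets and small joins.
\end{defn}

These are the large, locally small and small complete frames of~\cite{te}.

\begin{defn}[Nucleus]
  A \emph{nucleus} on $X$ is a map $j : \opens{X} \to \opens{X}$ with
  $U \le j(U)$, $j(j(U)) = j(U)$ and $j(U \wedge V) = j(U) \wedge j(V)$ for all
  $U, V$. Nuclei are ordered pointwise.
\end{defn}

We use two elementary facts of order theory. First, if maps $g, r$ between
posets satisfy $g(x) \le y \Leftrightarrow x \le r(y)$, then $g$ preserves
joins. Second, in a bounded distributive lattice, complements are unique and are
preserved by homomorphisms, and the complemented elements form a sublattice in
which De Morgan's laws hold. The complement of $x$, when it exists, is written
$\neg x$.

\section{Spectral and Stone locales}\label{sec:spec}

\begin{defn}[Small basis]
  A small family $\{B_i\}_{i : I}$ of opens is a \emph{small basis} if every
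  open is the join of some small subfamily of it.
\end{defn}

\begin{defn}[Compact and clopen]
  An open $U$ is \emph{compact} if, whenever $U \le \bigvee_i V_i$ for a small
  directed family, $U \le V_i$ for some $i$. It is \emph{clopen} if it has a
  complement.
\end{defn}

\begin{defn}[Spectral and Stone locales]
  A locale is \emph{spectral} if there is a small basis that consists of compact
  opens and is closed under finite meets. It is \emph{Stone} if $\top$ is
  compact and there is a small basis of clopens. A continuous map $f$ of
  spectral locales is \emph{spectral} if $f^*$ preserves compact opens.
\end{defn}

The two propositions of this section are standard.

\begin{prop}\label{prop:compact}
  In a locale with a small basis, every compact open is a finite join of basic
  opens. In a spectral locale, the compact opens form a bounded sublattice $K$,
  and there is a surjection onto $K$ from a small type.
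\end{prop}
\begin{proof}
  The finite joins of members of a family, indexed by lists, form a directed
  family with the same join. A compact open that is a join of basic opens is
  therefore below, and so equal to, one of these finite joins. Moreover, finite
  joins of compact opens are compact, by directedness. So in a spectral locale
  with basis $\{B_i\}_{i : I}$, the compact opens are exactly the finite joins
  of basic opens. These are indexed by $\mathsf{List}(I)$, and are closed under
  finite meets by distributivity.
\end{proof}

\begin{rem}[Size]\label{rem:size}
  Although $K$ is large, we may quantify and take joins over it. Indeed, let
  $\beta : J \to K$ be a surjection with $J$ small, and let $S$ be a subset of
  $K$. The propositions $\forall c.\, c \in S$ and $\exists c.\, c \in S$ are
  equivalent to the small ones obtained by quantifying over $J$. A join
  $\bigvee_{c \in S} x_c$ in any frame is computed by the small family indexed
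  by $\sum_{s : J} (\beta(s) \in S)$, which is directed if the original family
  is. The resulting small propositions and joins are unique, so the truncated
  existence of $\beta$ suffices. The same applies to $K \times K$. Finally,
  equality in $K$ is equivalent to a small proposition, by antisymmetry. These
  observations justify all the subsets and joins formed below.
\end{rem}

In particular, every open of a spectral locale is the directed join of the
compact opens below it. To prove $U \le V$, it is thus enough to show that every
compact open below $U$ is below $V$.

\begin{prop}\label{prop:stone}
  The compact opens of a Stone locale are exactly its clopens. Hence Stone
  locales are spectral, and all continuous maps between them are spectral.
\end{prop}
\begin{proof}
  A compact open is a finite join of basic clopens, so it is clopen. If a clopen
  $U$ is below a directed join $\bigvee_i V_i$, then
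  $\top = \bigvee_i (\neg U \vee V_i)$. So $\top = \neg U \vee V_i$ for some
  $i$, and $U \le V_i$. The finite joins of basic clopens thus form a small
  basis of compact opens. This basis consists of all the clopens, so it is
  closed under finite meets. The last claim holds because frame homomorphisms
  preserve clopens.
\end{proof}

\section{Scott continuous nuclei as theories}\label{sec:theories}

From now on, $A$ is a spectral locale, $K$ is its lattice of compact opens, and
the letters $a, b, c$ range over $K$.

\begin{defn}[Sequent]
  A \emph{sequent} is an element of $M \is K \times K$. We put
  \[
    (a,b)(a',b') \is (a \wedge a',\, b \vee b'), \qquad
    1 \is (\top,\bot), \qquad
    c^+ \is (c,\bot), \qquad
    c^- \is (\top,c).
  \]
\end{defn}

Then $M$ is a commutative monoid with unit $1$, in which $pp = p$ and
$(a,b) = a^+b^-$. It helps to picture $(a,b)$ as the difference $a \setminus b$,
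and the product as intersection.

\begin{defn}[Theory]
  A \emph{theory} is a subset $T$ of $M$ such that, for all $p, q : M$ and
  $c : K$,
  \begin{itemize}
    \item (identity) $c^+c^- \in T$;
    \item (weakening) if $p \in T$ then $pq \in T$;
    \item (cut on $c$) if $pc^+ \in T$ and $pc^- \in T$ then $p \in T$.
  \end{itemize}
  Theories are ordered by inclusion.
\end{defn}

Writing $a \vdash b$ for $(a,b) \in T$, the three conditions read
\[
  c \vdash c, \qquad\qquad
  \frac{a' \le a \quad a \vdash b \quad b \le b'}{a' \vdash b'}, \qquad\qquad
  \frac{a \wedge c \vdash b \quad a \vdash b \vee c}{a \vdash b}.
\]

\begin{prop}\label{prop:dictionary}
  The map $j \mapsto T_j \is \{(a,b) \mid a \le j(b)\}$ is an order isomorphism
  from the Scott continuous nuclei on $A$ to the theories.
\end{prop}
\begin{proof}
  Identity and weakening hold for $T_j$ because $j$ is inflationary and
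  monotone. For cut, if $a \wedge c \le j(b)$ and $a \le j(b \vee c)$, then
  \[
    a \;\le\; j(a) \wedge j(b \vee c)
      \;=\; j\bigl((a \wedge b) \vee (a \wedge c)\bigr)
      \;\le\; j(j(b)) \;=\; j(b).
  \]
  The inclusion $T_j \subseteq T_k$ says that $j(b) \le k(b)$ for all compact
  $b$, which by Scott continuity is equivalent to $j \le k$.

  It remains to construct a nucleus from a theory $T$. The relation $\vdash$
  contains $\le$, by identity and weakening. It is transitive, since
  $c \vdash b$ and $a \vdash c$ weaken to the two premises of cut. If
  $a \vdash b$, then cuts on $a$ and on $b$ respectively give
  \[
    \frac{a \vdash b \vee c \qquad a \vee c \vdash b \vee c \vee a}
         {a \vee c \vdash b \vee c},
    \qquad\qquad
    \frac{a \wedge c \wedge b \vdash b \wedge c \qquad a \wedge c \vdash b}
         {a \wedge c \vdash b \wedge c},
  \]
  where each premise is an instance of $\le$ or a weakening of $a \vdash b$. By
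  transitivity,
  \begin{equation}\label{eq:compat}
    a \vdash b \text{ and } a' \vdash b'
    \quad\text{imply}\quad
    a \vee a' \vdash b \vee b' \text{ and } a \wedge a' \vdash b \wedge b'.
  \end{equation}
  Let $j(U)$ be the join of $\{a \mid a \vdash b \le U \text{ for some } b\}$.
  This subset of $K$ contains $\bot$, is closed under $\vee$
  by~\eqref{eq:compat}, and is downward closed. So compactness of $a$ gives
  \begin{equation}\label{eq:j}
    a \le j(U) \quad\Longleftrightarrow\quad
    a \vdash b \le U \text{ for some } b.
  \end{equation}
  The map $j$ is clearly monotone. We check the remaining inequalities on
  compact opens, using~\eqref{eq:j}.
  \begin{itemize}
    \item If $a \le U$, then $a \vdash a \le U$, so $a \le j(U)$.
    \item If $a \le j(j(U))$, then $a \vdash b \vdash c \le U$ for some $b, c$,
      so $a \le j(U)$.
    \item If $a \le j(U) \wedge j(V)$, then $a \vdash b \le U$ and
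      $a \vdash c \le V$ for some $b, c$. By~\eqref{eq:compat},
      $a \vdash b \wedge c \le U \wedge V$, so $a \le j(U \wedge V)$.
    \item If $a \le j(\bigvee_i U_i)$ for a small directed family, then
      $a \vdash b \le \bigvee_i U_i$ for some $b$. As $b$ is compact,
      $b \le U_i$ for some $i$, so $a \le j(U_i)$.
  \end{itemize}
  Thus $j$ is a Scott continuous nucleus, and $T_j = T$ by~\eqref{eq:j} and
  weakening.
\end{proof}

\section{Joins in the frame of theories}\label{sec:joins}

\begin{lem}\label{lem:generate}
  Every subset $S$ of $M$ is contained in a least theory $\gen{S}$.
\end{lem}
\begin{proof}
  Let $S_0$ consist of the products $pq$ in which $p$ belongs to $S$ or has the
  form $c^+c^-$, and let
  \[
    S_{n+1} \is
    \{p \mid pc^+ \in S_n \text{ and } pc^- \in S_n \text{ for some } c\}.
  \]
  By induction and commutativity, each $S_n$ is closed under weakening. Hence
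  $S_n \subseteq S_{n+1}$, and $\bigcup_n S_n$ is a theory containing $S$. By
  induction again, any theory containing $S$ contains every $S_n$.
\end{proof}

For subsets $R, S$ of $M$, write $RS \is \{pq \mid p \in R,\ q \in S\}$.

\begin{lem}\label{lem:product}
  $\gen{R} \cap \gen{S} = \gen{RS}$.
\end{lem}
\begin{proof}
  Put $T \is \gen{RS}$. The left-hand side is a theory, and it contains $RS$ by
  weakening, so it contains $T$. For the converse, observe that for any subset
  $Q$ of $M$,
  \[
    \{p \mid pq \in T \text{ for all } q \in Q\}
  \]
  is a theory. Indeed, $c^+c^-q \in T$ by identity and weakening, and the other
  two rules are inherited from $T$ by commutativity. Therefore $PQ \subseteq T$
  implies $\gen{P}Q \subseteq T$. Applying this to each factor of $RS$ in turn
  gives $\gen{R}\gen{S} \subseteq T$. So if $p \in \gen{R} \cap \gen{S}$, then
  $p = pp \in T$.
\end{proof}

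\begin{thm}\label{thm:frame}
  The theories form a frame, in which finite meets are intersections and
  directed joins are unions.
\end{thm}
\begin{proof}
  The type of theories lies in $\UU^+$, and inclusion is small by
  Remark~\ref{rem:size}. The top theory is $M$, binary meets are intersections,
  and the join of a small family is $\gen{\bigcup_i T_i}$. A directed union of
  theories is already a theory, since it is taken over an inhabited family and
  each rule has finitely many premises. By Lemma~\ref{lem:product} and
  weakening,
  \[
    T \cap \Bigl\langle \bigcup_i T_i \Bigr\rangle
    \;=\; \Bigl\langle \bigcup_i T\,T_i \Bigr\rangle
    \;\subseteq\; \Bigl\langle \bigcup_i (T \cap T_i) \Bigr\rangle,
  \]
  which is the nontrivial half of distributivity.
\end{proof}

By Proposition~\ref{prop:dictionary}, the pointwise order on Scott continuous
nuclei is therefore equivalent to a small relation, and makes them a frame.

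\begin{defn}[Patch locale]
  $\Patch(A)$ is the locale whose opens are the Scott continuous nuclei on $A$.
\end{defn}

Since the order of a frame determines its meets and joins, this is the locale
defined in~\cite{te}. We identify each of its opens $j$ with the theory $T_j$.

\section{The coreflection property of \texorpdfstring{$\Patch$}{Patch}}
\label{sec:coreflection}

For a sequent $p$, put $[p] \is \gen{\{p\}}$, so that $[p] \le T$ if and only if
$p \in T$. We have
\begin{equation}\label{eq:principal}
  T = \bigvee_{p \in T} [p], \qquad
  [1] = \top, \qquad
  [pq] = [p] \wedge [q],
\end{equation}
by this equivalence, by weakening, and by Lemma~\ref{lem:product} respectively.

For an open $U$ of $A$, let $\varepsilon^*(U)$ be the \emph{closed nucleus}
$V \mapsto U \vee V$. It is a nucleus by distributivity, and it is Scott
continuous because directed families are inhabited.

\begin{lem}\label{lem:counit}
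  The map $\varepsilon^*$ is a frame homomorphism, and
  $\varepsilon^*(c) = [c^+]$ for every compact open $c$.
\end{lem}
\begin{proof}
  The theory of $\varepsilon^*(U)$ is $\{(a,b) \mid a \le U \vee b\}$, so
  $\varepsilon^*$ preserves finite meets by distributivity. Next,
  \[
    \varepsilon^*(U) \le j \quad\Longleftrightarrow\quad U \le j(\bot).
  \]
  From left to right, evaluate at $\bot$. From right to left, use
  $j(\bot) \vee V \le j(V)$. It follows that $\varepsilon^*$ preserves joins.
  When $U = c$, the right-hand side says that $c^+ \in T_j$, so
  $\varepsilon^*(c) = [c^+]$.
\end{proof}

We thus have a continuous map $\varepsilon : \Patch(A) \to A$, which will be the
counit.

\subsection{\texorpdfstring{$\Patch$}{Patch} is Stone}

\begin{thm}\label{thm:stone}
  For every spectral locale $A$, the locale $\Patch(A)$ is Stone and the map
  $\varepsilon$ is spectral.
\end{thm}
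\begin{proof}
  Every theory contains $c^+c^-$, so $[c^+] \wedge [c^-] = [c^+c^-] = \bot$. A
  theory containing $c^+$ and $c^-$ contains $1$ by cut, so
  $[c^+] \vee [c^-] = \top$. Hence $[c^-] = \neg\,\varepsilon^*(c)$, and
  \begin{equation}\label{eq:difference}
    [(a,b)] \;=\; [a^+] \wedge [b^-]
            \;=\; \varepsilon^*(a) \wedge \neg\,\varepsilon^*(b)
  \end{equation}
  is clopen. By~\eqref{eq:principal}, these clopens form a small basis, indexed
  by $J \times J$ in the notation of Remark~\ref{rem:size}. Every $[p]$ is
  compact, because directed joins are unions. In particular, $\top = [1]$ and
  $\varepsilon^*(c) = [c^+]$ are compact.
\end{proof}

\subsection{The universal property}

\begin{thm}\label{thm:main}
  Let $A$ be a spectral locale, $X$ a Stone locale, and $f : X \to A$ a spectral
  map. There is exactly one continuous map $\bar f : X \to \Patch(A)$ with
  $\varepsilon \circ \bar f = f$, and this map is spectral.
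  \[
    \begin{tikzcd}
      X \arrow[d, swap, "f"] \arrow[dr, dashed, "\bar f"] & \\
      A & \Patch(A) \arrow[l, "\varepsilon"]
    \end{tikzcd}
  \]
\end{thm}
\begin{proof}
  Each $f^*(c)$ is clopen by Proposition~\ref{prop:stone}, so we can define
  $h : M \to \opens{X}$ by
  \[
    h(a,b) \is f^*(a) \wedge \neg f^*(b).
  \]
  Then $h(1) = \top$, and $h(pq) = h(p) \wedge h(q)$ by De Morgan's law. The
  opens $h(c^+) = f^*(c)$ and $h(c^-) = \neg f^*(c)$ are complementary.

  \emph{Uniqueness.} A frame homomorphism $g$ with
  $g \circ \varepsilon^* = f^*$ preserves complements, so $g([p]) = h(p)$
  by~\eqref{eq:difference}. By~\eqref{eq:principal}, it must be given by
  \begin{equation}\label{eq:g}
    g(T) = \bigvee_{p \in T} h(p).
  \end{equation}

  \emph{Existence.} Define $g$ by~\eqref{eq:g}. For an open $V$ of $X$, the
  subset $r(V) \is \{p \mid h(p) \le V\}$ is a theory, because
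  \[
    h(c^+c^-) = \bot, \qquad h(pq) \le h(p), \qquad
    h(p) = h(pc^+) \vee h(pc^-).
  \]
  By definition, $g(T) \le V$ if and only if $T \subseteq r(V)$. Hence $g$
  preserves joins. Taking $T = [p]$, we see that $g([p]) \le V$ if and only if
  $h(p) \le V$, so $g([p]) = h(p)$. In particular, $g(\top) = h(1) = \top$. For
  binary meets, distributivity in $\opens{X}$ and weakening give
  \[
    g(T) \wedge g(T') \;=\; \bigvee_{p \in T} \bigvee_{q \in T'} h(pq)
    \;\le\; g(T \cap T'),
  \]
  and the reverse inequality holds by monotonicity. So $\bar f^* \is g$ defines
  a continuous map. We have $g(\varepsilon^*(c)) = h(c^+) = f^*(c)$ for compact
  $c$. Since $g \circ \varepsilon^*$ and $f^*$ preserve joins, they agree on all
  opens. Finally, $\bar f$ is a map between Stone locales, so it is spectral by
  Proposition~\ref{prop:stone}.
\end{proof}

\section{Summary and discussion}

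By Proposition~\ref{prop:stone}, $\Stone$ is a full subcategory of $\Spec$.
Theorems~\ref{thm:stone} and~\ref{thm:main} show that it is coreflective, with
the coreflection and the counit of~\cite{te}. We have used neither resizing nor
choice nor excluded middle. The quotients assumed in~\cite{te} are not needed
either.

The morphisms of $\Spec$ can equally be described as the \emph{perfect} maps,
those for which the right adjoint $f_*(V) = \bigvee \{c \mid f^*(c) \le V\}$ of
$f^*$ is Scott continuous. Indeed, for compact $c$ and directed $\{V_i\}$, the
inequality $c \le f_*(\bigvee_i V_i)$ says that $f^*(c) \le \bigvee_i V_i$,
whereas $c \le \bigvee_i f_*(V_i)$ says that $f^*(c) \le V_i$ for some $i$. So
$f$ is perfect exactly when every $f^*(c)$ is compact.

The existence and uniqueness of the continuous map $\bar f$ used only that $f^*$
sends compact opens to clopens. Under that hypothesis they hold for any locale
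$X$, with no compactness or basis assumed. Thus the patch frame arises from
$\opens{A}$ by freely complementing the compact opens. This is a predicative
form of the known universal property of congruence frames, for which
see~\cite{manuell}.

A right adjoint to the inclusion can also be obtained from Stone duality, by
taking the ideals of the free Boolean extension of $K$. To reach the theorem
above by that route, one must construct the extension, match its ideals with the
congruences of $K$, and then still prove a version of
Proposition~\ref{prop:dictionary}. Working with theories makes the duality and
the first two of these steps unnecessary.

Our construction of joins relies on spectrality. It does not recover the
auxiliary fact, shown in~\cite{te}, that the Scott continuous nuclei on an
arbitrary locale form a frame with a possibly large order. The coreflection
theorem does not involve that case. Unlike the proof in~\cite{aet}, ours has not
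been checked in a proof assistant.

\end{document}
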